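\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\RX{\mathbb{R}[\underline{X}]}
\def\z{\mathcal{Z}}
\def\x{\mathcal{X}}
\def\y{\mathcal{Y}}
\def\P{\mathcal{P}}
\def\N{\mathcal{N}}
\def\F{\mathcal{F}}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{mainthm}{Theorem}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\pos}{Pos}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The rational $K$-moment problem]{On the rational $K$-moment problem \\ with thick families of denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cimpri\v c, Marshall and Netzer solved the $K$-moment problem on a
localization $E=D^{-1}\RX$ when $D$ contains a polynomial that grows fast
enough on $K$. We show that sufficiently many real poles can take the
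place of this polynomial. Call an analytic family of polynomials $d_t$
thick if $\{t \mid d_t\in D\}$ is not a countable union of Carleson sets.
Growth is needed only along the common level sets of the ratios $d_s/d_t$
in thick families, and only off their poles. The representing measure is
then unique and is concentrated on the character space of $E$. For
denominators of degree one taken from countably many analytic families,
we give necessary and sufficient conditions for existence and for
uniqueness on $\RR^n$. They show that the Carleson threshold is exact.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a finite subset of $\RX=\RR[X_1,\ldots,X_n]$, and let
$K_S\subseteq\RR^n$ be the set where all elements of $S$ are nonnegative.
Let $D\subseteq\RX\setminus\{0\}$ be a multiplicative set containing $1$,
and let $T_S^E$ be the preordering generated by $S$ in $E=D^{-1}\RX$. The
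\textit{rational $K$-moment problem} asks whether every linear functional
$L$ on $E$ with $L(T_S^E)\ge0$ has a \textit{representing measure}. By this
we mean a Borel measure $\mu$ on $K_S$ which vanishes on the real zero set
$\z(d)$ of each $d\in D$ and satisfies $L(f)=\int f\,d\mu$ for all
$f\in E$. Write
\[
\P=\bigcup_{d\in D}\z(d),\qquad \x=K_S\setminus\P .
\]
The points of $\x$ are the characters of $E$ which are nonnegative on $S$.

The case $D=\{1\}$, $K_S$ compact is due to K. Schm\"udgen \cite{s91}. For
$n=1$ and countably many poles see J. D. Chandler \cite{jdc} and the book
\cite{bu}. M. Putinar and F.-H. Vasilescu \cite{pv} obtained existence and
uniqueness for certain strictly positive denominators in several
variables. Say that $p$ \textit{grows fast enough} on a set if $p\ge1$ and
$kp\ge\sum_i X_i^2$ on that set for some $k\ge1$. J. Cimpri\v c,
M. Marshall and T. Netzer \cite[Theorems 1 and 2]{cmn} proved the following
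for arbitrary $D$. If some $p\in D$ grows fast enough on $K_S$, then every
$L$ as above has a representing measure supported in $\overline{\x}$, and
the closure of $T_S^E$ in the finest locally convex topology consists of
the elements which are nonnegative on $\x$.

Later work rests on Schm\"udgen's fibre theorem \cite{s03}. In
\cite[Theorems 7 and 8]{s17} the polynomial $p$ is replaced by bounded
elements with suitable fibres of dimension at most one. C. Scheiderer and
Schm\"udgen \cite{ss} apply this method to complex linear denominators.
They also show that, on $\RR^n$ with $n\ge2$, finitely many real linear
denominators never suffice. In these results the reason for solvability is
already present in a finitely generated localization. We give a condition
of a different kind. It can hold when the only bounded elements of $E$ are
the constants and the problem is unsolvable for every countable
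multiplicative subset of $D$.

A few definitions are needed. A bounded set $C\subseteq\RR$ is a
\textit{Carleson set} \cite{car} if
\[
\int_\RR\log^+\frac1{\dist(t,C)}\,dt<\infty .
\]
A subset of $\RR$ is \textit{thin} if it is a countable union of Carleson
sets, and \textit{thick} otherwise. Countable sets and the middle thirds
Cantor set are thin. Sets of positive outer measure are thick, and so are
nonmeagre sets, such as the set of Liouville numbers.

A \textit{curve} is a real analytic map $\gamma\colon t\mapsto d_t$ from an
open interval into a finite-dimensional subspace of $\RX$. It is
\textit{thick} if $P_\gamma=\{t\mid d_t\in D\}$ is thick. For a countable
set $\Gamma$ of curves put
\[
\y=K_S\setminus\bigcup_{\gamma\in\Gamma}\ \bigcup_{t\in P_\gamma}\z(d_t).
\]
Two points $a,b\in\y$ are equivalent if the functions $t\mapsto d_t(a)$ and
$t\mapsto d_t(b)$ are proportional for every thick curve in $\Gamma$. We
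call the equivalence classes \textit{leaves}.

\begin{mainthm}
Assume that for every leaf $Y$ there are $p,d\in D$ such that $p$ grows
fast enough on $Y\setminus\z(d)$. Then
\begin{enumerate}
\item the closure of $T_S^E$ in the finest locally convex topology is the
set of all elements of $E$ which are nonnegative on $\x$,
\item every linear functional $L$ on $E$ with $L(T_S^E)\ge0$ has exactly
one representing measure, and this measure is concentrated on a Borel
subset of $\x$.
\end{enumerate}
Assume instead that $S=\emptyset$ and that $D$ is generated by elements of
countably many curves of polynomials of degree at most one. Call a line in
$\RR^n$ thin if it meets $\P$ in a thin set. Then
\begin{enumerate}
\setcounter{enumi}{2}
\item every positive functional on $E$ has a representing measure if and
only if no point of $\x$ lies on two thin lines,
\item every positive functional on $E$ has exactly one representing
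measure if and only if there is no thin line.
\end{enumerate}
\end{mainthm}

These are Theorems \ref{main} and \ref{linear} below. Both are deduced from
Theorem \ref{red}, which needs no assumption on $D$. For $\Gamma=\emptyset$
the only leaf is $K_S$, and $d=1$ gives the hypothesis of \cite{cmn}. If the
leaves are bounded, then $p=1$ works and no growth condition remains. If $D$
is generated by countably many semialgebraic families, then growth on $\x$
suffices (Corollary \ref{tame}).

For example, let $n\ge2$ and let $D$ be generated by the polynomials
$t^n+X_1t^{n-1}+\dots+X_n$, where $t$ runs through a set $P\subseteq\RR$.
Then the moment problem on $\RR^n$ is solvable if and only if $P$ is thick.
The same example shows that the assertion of \cite{cmn} on the topology of
finitely open sets does not extend to our hypothesis.

\section{States and thick curves}

A \textit{state} is a linear functional $L$ on $E$ with $L(T_S^E)\ge0$ and
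$L(1)=1$. By the Cauchy--Schwarz inequality, every nonzero functional which
is nonnegative on $T_S^E$ is a positive multiple of a state. For the same
reason
\[
\N_L=\{f\in E\mid L(f^2)=0\}
\]
is a proper ideal on which the state $L$ vanishes. Let $\pos(K_S)$ be the
set of polynomials which are nonnegative on $K_S$. Let $\pos^E(K_S)$ be the
set of fractions $f/d$ with $d\in D$ and $fd\in\pos(K_S)$.

\begin{lemma}\label{hav}
Every representing measure is concentrated on a Borel subset of $\x$.
Moreover, the following are equivalent:
\begin{enumerate}
\item every state is nonnegative on $\pos(K_S)$,
\item every state has a representing measure,
\item $\overline{T_S^E}=\{f\in E\mid f\ge0\text{ on }\x\}$ in the finest
locally convex topology.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ represent $L$. Let $W_k$ be the set of all $a\in[-k,k]^n$ such that
the open balls around $a$ satisfy $\mu(B(a,\epsilon))\le k\epsilon^{2n}$ for
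$0<\epsilon\le1$. This set is closed. It is covered by $O(\epsilon^{-n})$
such balls, so $\mu(W_k)=0$. If $d\in D$ and $d(a)=0$, then
$|d|\le c\epsilon$ on $B(a,\epsilon)$ for some $c$, and so
$\mu(B(a,\epsilon))\le(c\epsilon)^{2n}L(d^{-2n})$. Hence
$\P\subseteq\bigcup_kW_k$, which proves the first claim.

Assume (1) and let $L$ be a state. Applying (1) to $f\mapsto L(f/d^2)$ for
$d\in D$, we get $L(\pos^E(K_S))\ge0$. Put $p=1+\sum_iX_i^2$ and
$E'=E[1/p]$. We have $\pos^{E'}(K_S)\cap E=\pos^E(K_S)$, and
$1+f^2\pm f/p^k\in\pos^{E'}(K_S)$ for $f\in E$ and $k\ge0$. By the extension
theorem of M. Riesz, $L$ extends to a functional on $E'$ which is
nonnegative on $\pos^{E'}(K_S)$. The theorem of \cite{cmn} quoted in the
introduction applies to $E'$ and gives (2).

By the separation theorem, $\overline{T_S^E}$ is the set of elements on
which all states are nonnegative. Evaluations at points of $\x$ are states.
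So (2) and the first claim imply (3), and (3) implies (1).
\end{proof}

\subsection*{Definition}
Let $B$ be a commutative unital $\RR$-algebra, and let $L$ be a functional on
$B$ with $L(1)=1$ which is nonnegative on squares. For $f\in B\otimes\CC$ put
\[
\|f\|_q=L\big((f\bar f)^{q/2}\big)^{1/q}.
\]
The exponents $q,q'$ always belong to $\{2,4,8,\ldots\}$. We use the
following facts.

\begin{enumerate}
\item[(N1)] By Cauchy--Schwarz, $|L(f)|\le\|f\|_2$ and
$\|fg\|_q\le\|f\|_{2q}\|g\|_{2q}$. Expanding
$\|f+g\|_{2q}^2=\|(f+g)(\bar f+\bar g)\|_q$ shows, by induction on $q$, that
the $\|\cdot\|_q$ form an increasing sequence of seminorms.
\item[(N2)] Consequently the Hausdorff completion $\hat B$ of $B\otimes\CC$
is a commutative algebra with continuous multiplication and conjugation,
and $L$ extends continuously to $\hat B$.
\item[(N3)] Let $g\in B\otimes\CC$. Suppose that for every $q$ we have
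$\inf_f\|gf-1\|_q=0$, and that there are $q',C$ with
$\|f\|_q\le C\|gf\|_{q'}$ for all $f$. Then $g$ is invertible in $\hat B$,
because a sequence $(f_k)$ with $gf_k\to1$ is a Cauchy sequence.
\end{enumerate}

\subsection*{Definition}
Fix a countable set $\Gamma$ of curves. A state $L$ is \textit{reduced} if,
for every thick curve in $\Gamma$, the polynomials $d_t$ span a
one-dimensional subspace of $E/\N_L$.

\medskip

Our main tool reduces both existence and uniqueness to such states.

\begin{thm}\label{red}
Let $S$, $D$ and $\Gamma$ be as above, with no further assumption.
\begin{enumerate}
\item If every reduced state is nonnegative on $\pos(K_S)$, then every
state has a representing measure.
\item If every reduced state has at most one representing measure, then so
does every state.
\end{enumerate}
\end{thm}

Theorem \ref{red} is proved in Section \ref{proof} and applied in Sections
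\ref{moment} and \ref{degone}.

\section{The proof of Theorem \ref{red}}\label{proof}

For a thick curve and suitable $\tau$ we will approximate
$\exp(i\lambda d_\tau'/d_\tau)$ by products of factors $1+i\eta\, d_t'/d_t$.
Here the prime denotes the derivative in $t$. Since we have no measure yet,
pointwise bounds on these products say nothing about their seminorms. We
will bound them by a partial fraction expansion.

Call a finite sequence of pairs of real numbers $(t_j,\delta_j)$
\textit{admissible} if
\[
\tfrac12\ge\delta_1\ge\delta_2\ge\dots>0
\qquad\text{and}\qquad |t_j-t_l|\ge\delta_l\ \text{ for } j<l .
\]
Subsequences of admissible sequences are admissible.

\begin{lemma}\label{prod}
There is an absolute constant $c_0$ with the following property. If
$(t_j,\delta_j)$ is admissible, $x\in\RR$, $0<\delta\le\frac12$, and
$\delta\le\min\{\delta_j,|x-t_j|\}$ for all $j$, then
\[
\prod_j\Big(1+\frac{\delta_j^2}{(x-t_j)^2}\Big)\le\delta^{-c_0}.
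\]
\end{lemma}

\begin{proof}
Call $j$ near if $|x-t_j|<\delta_j/4$. For consecutive near indices $j<l$ we
have $\frac34\delta_l\le|x-t_j|<\frac14\delta_j$. So $\delta_j/\delta_l>3$,
and the $j$-th factor is at most $(\delta_j/\delta_l)^4$. The factor of the
last near index is at most $\delta^{-2}$. Thus the near indices contribute
at most $\delta^{-6}$.

Split the other indices into groups according to
$2^{-k-1}<\delta_j\le2^{-k}$, where $1\le k\le\log_2(1/\delta)$. The points
of one group are $2^{-k-1}$-separated and have distance at least $2^{-k-3}$
from $x$. Hence the sum of $\delta_j^2/(x-t_j)^2$ over a group is bounded by
an absolute constant.
\end{proof}

Now fix a state $L$ and a thick curve $\gamma$, and put $P=P_\gamma$. Write
$d_t=\sum_{k=0}^m\phi_k(t)a_k$, where $a_0,\ldots,a_m$ is a basis of the span
of the curve. If $m=0$, the curve imposes no condition on reduced states, so
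we assume $m\ge1$. The $\phi_k$ are analytic and linearly independent, so
their Wronskian has only countably many zeros. Put
\[
A_t=d_t'/d_t\in E\quad(t\in P),\qquad
P(q,C)=\{t\in P\mid\|1/d_t\|_q\le C\}.
\]

Call $\tau\in P$ \textit{good} if the Wronskian is nonzero at $\tau$, and if
for every $q$ there is $C$ such that no neighbourhood of $\tau$ meets
$P(q,C)$ in a Carleson set. A point of $P$ which fails the second condition
lies in a Carleson set of the form $P(q,C)\cap(\alpha,\beta)$ with
$C,\alpha,\beta$ rational. So the points of $P$ which are not good form a
thin set. As $P$ is thick, there are uncountably many good points.

Fix a good point $\tau$. We have
\[
\det\big(\phi_k(s_j)\big)_{j,k=0}^m=G(s_0,\ldots,s_m)\prod_{j<k}(s_j-s_k),
\]
where $G$ is analytic and $G(\tau,\ldots,\tau)$ is a nonzero multiple of the
Wronskian. Choose a compact interval $J$ with centre $\tau$ and length at
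most $1$ such that $G$ has no zero on $J^{m+1}$. Choose a set
$Z_0\subseteq J\setminus\{\tau\}$ with $m$ elements. Finally, choose
$\epsilon_0>0$ such that $J_0=[\tau-\epsilon_0,\tau+\epsilon_0]$ lies in $J$
and has distance at least $\epsilon_0$ from $Z_0$.

\begin{lemma}\label{unit}
For every $q$ there is $q'\ge4q$ with the following property. Given
$C,\Lambda\ge1$, there is $C'$ such that
\[
\Big\|\prod_{j=1}^M(1+i\eta_jA_{t_j})\Big\|_{2q}^2\le1+C'\delta_1
\]
whenever $(t_j,\delta_j)_{j\le M}$ is admissible, $t_j\in P(q',C)\cap J_0$,
$\delta_1\le\epsilon_0$, $0\le\eta_j\le\delta_j$ and
$\sum_j\eta_j\le\Lambda$.
\end{lemma}

\begin{proof}
Denote the product by $r$ and put $Z=\{t_1,\ldots,t_M\}$. Consider the linear
forms $\ell_t(\xi)=\sum_k\phi_k(t)\xi_k$ on $\RR^{m+1}$. For each subset
$U=\{y_1,\ldots,y_m\}$ of $Z\cup Z_0$ with $m$ elements, the function
\[
\psi_U(t)=G(t,y_1,\ldots,y_m)\prod_{y\in U}(t-y)
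\]
is a linear combination of the $\phi_k$. So $\psi_U(t)=\ell_t(\xi^U)$ for
some $\xi^U\in\RR^{m+1}$. The form $\prod_{t\in(Z\cup Z_0)\setminus U}\ell_t$
is nonzero at $\xi^U$ and vanishes at $\xi^{U'}$ for $U'\ne U$. There are
$\binom{M+m}m$ of these forms, so they are a basis of the forms of degree
$M$. Hence every form $\Theta$ of degree $M$ satisfies
\[
\Theta=\sum_U\Theta(\xi^U)\prod_{t\in(Z\cup Z_0)\setminus U}
\frac{\ell_t}{\psi_U(t)} .
\]
This is the interpolation formula of Chung and Yao \cite{cy}. Apply it to
$\Theta=\prod_j(\ell_{t_j}+i\eta_j\ell_{t_j}')$, substitute $a_k$ for
$\xi_k$, and divide by $\prod_jd_{t_j}$. We obtain
\begin{equation}\label{pf}
r=\sum_Uc_U\,\frac{\prod_{t\in Z_0\setminus U}d_t}{\prod_{t\in Z\cap U}d_t},
\end{equation}
where
\[
c_U=\frac{\prod_{t_j\in U}i\eta_j\psi_U'(t_j)}
{\prod_{t\in Z_0\setminus U}\psi_U(t)}\,
\prod_{t_j\notin U}\Big(1+i\eta_j\frac{\psi_U'(t_j)}{\psi_U(t_j)}\Big).
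\]
The first fraction is uniformly bounded, by the choice of $J$, $Z_0$ and
$J_0$. Moreover $(\psi_U'/\psi_U)^2(t)\le c_1\sum_{y\in U}(t-y)^{-2}$ on $J$
for a constant $c_1\ge1$. Therefore
\[
\Big|1+i\eta_j\frac{\psi_U'(t_j)}{\psi_U(t_j)}\Big|^2\le
\prod_{y\in U}\Big(1+\frac{\delta_j^2}{(t_j-y)^2}\Big)^{c_1}.
\]
Let $0<\delta\le\delta_M$. For each $y\in U$ apply Lemma \ref{prod} with
$x=y$ to the subsequence of all $t_j\notin U$. There are at most $(M+m)^m$
sets $U$, and $M\le1+1/\delta$. It follows that
\begin{equation}\label{coef}
\sum_U|c_U|\le\delta^{-c},
\end{equation}
where $c$ depends only on $\gamma$, $J$, $J_0$ and $Z_0$.

Fix an integer $N\ge2c+1$. By (N1) there is $q'\ge4q$, depending only on
$q$, $N$ and $m$, such that products of at most $2N+m$ factors $1/d_t$ with
$t\in P(q',C)$ are uniformly bounded in $\|\cdot\|_{8q}$. From now on,
implied constants may depend on $q$, $C$ and $\Lambda$, but not on the
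sequence. Applying (\ref{pf}) and (\ref{coef}) to the first $j-1$ factors,
with $\delta=\delta_j$, we get
\begin{equation}\label{crude}
\Big\|\prod_{l<j}(1+i\eta_lA_{t_l})\Big\|_{4q}=O(\delta_j^{-c}).
\end{equation}

Put $b_j=\eta_j^2A_{t_j}^2$, so that $r\bar r=\prod_j(1+b_j)$. Expand this
product, and group the terms with at least $N$ factors by their $N$ largest
indices:
\[
r\bar r=1+\sum_{k=1}^{N-1}\ \sum_{j_1<\dots<j_k}b_{j_1}\cdots b_{j_k}
+\sum_{j_1<\dots<j_N}b_{j_1}\cdots b_{j_N}\prod_{l<j_1}(1+b_l).
\]
We have $\sum_{l\ge j}\eta_l^2\le\Lambda\delta_j$. So the double sum is
$O(\delta_1)$ in $\|\cdot\|_q$. By (N1) and (\ref{crude}), the last sum is
\[
O\Big(\sum_j\eta_j^2\,\delta_j^{N-1}\,\delta_j^{-2c}\Big)=O(\delta_1)
\]
in the same seminorm. Since $\|r\|_{2q}^2=\|r\bar r\|_q$, the lemma follows.
\end{proof}

\begin{lemma}\label{inv}
If $\tau$ is good, then $1-iA_\tau$ is invertible in $\hat E$.
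\end{lemma}

\begin{proof}
Positivity of $L$ gives $\|f\|_q\le\|(1-iA_\tau)f\|_q$. By (N3) it remains to
make $\|(1-iA_\tau)f-1\|_q$ arbitrarily small for a given $q$.

Take $q'$ from Lemma \ref{unit}, and then $C\ge1$ from the definition of a
good point for the exponent $q'$. Fix $\Lambda\ge1$ and let
$0<\epsilon\le\epsilon_0$. The set
$Q=P(q',C)\cap[\tau-\epsilon,\tau+\epsilon]$ is not a Carleson set. Choose
maximal $\epsilon2^{-k}$-separated subsets $Q_k$ of $Q$ with
$Q_0\subseteq Q_1\subseteq\cdots$. The $\epsilon2^{-k}$-neighbourhood of $Q$
has measure at most $4\epsilon2^{-k}\#Q_k$. As the integral of
$\log^+(1/\dist(t,Q))$ diverges, so does $\sum_k2^{-k}\#Q_k$.

List the points of $Q_0$, $Q_1\setminus Q_0$, \ldots\ in this order as
$t_1,t_2,\ldots$, and put $\delta_j=\epsilon2^{-k}$ if $t_j$ first occurs in
$Q_k$. Every initial segment is admissible, and
$\sum_j\delta_j=\frac\epsilon2\sum_k2^{-k}\#Q_k=\infty$. Choose $M$ with
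$\sigma=\sum_{j\le M}\delta_j\ge\Lambda$. Put $w_j=\delta_j/\sigma$ and
\[
r_\lambda=\prod_{j=1}^M(1+i\lambda w_jA_{t_j}),\qquad0\le\lambda\le\Lambda .
\]
Let $r_{\lambda,j}$ be the same product without the $j$-th factor. If
$\epsilon$ is small enough, then by Lemma \ref{unit} all these products have
$\|\cdot\|_{2q}\le2$. Since $\sum_jw_j=1$,
\[
\partial_\lambda r_\lambda-iA_\tau r_\lambda
=i\sum_jw_j\,r_{\lambda,j}\big(A_{t_j}-A_\tau-i\lambda w_jA_\tau A_{t_j}\big).
\]
Here $\lambda w_j\le\epsilon$. The numerator of
$A_t-A_\tau=(d_t'd_\tau-d_\tau'd_t)/(d_td_\tau)$ has bounded degree and
coefficients $O(|t-\tau|)$. So
$\|\partial_\lambda r_\lambda-iA_\tau r_\lambda\|_q=O(\epsilon)$, uniformly
in $\lambda$.

As $r_\lambda$ is a polynomial in $\lambda$, the integral
$f=\int_0^\Lambda e^{-\lambda}r_\lambda\,d\lambda$ belongs to $E\otimes\CC$.
Integration by parts gives
\[
(1-iA_\tau)f-1=-e^{-\Lambda}r_\Lambda+
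\int_0^\Lambda e^{-\lambda}(\partial_\lambda r_\lambda-iA_\tau r_\lambda)\,d\lambda .
\]
The right side has $\|\cdot\|_q\le2e^{-\Lambda}+O(\epsilon)$. Now choose
first $\Lambda$ large and then $\epsilon$ small.
\end{proof}

We will disintegrate $L$ on a subalgebra of countable dimension. The next
lemma recovers all the other denominators outside a single null set. Its
proof is modelled on that of Kolmogorov's continuity criterion.

\begin{lemma}\label{ext}
For every state $L$ there is a countable set $D_1\subseteq D$ with the
following property. Let $B=D_2^{-1}\RX$ for a multiplicative set $D_2$ with
$D_1\subseteq D_2\subseteq D$. Suppose that
$L|_B=\int L_\omega\,d\nu(\omega)$, where the $L_\omega$ are states of $B$.
Then, for almost all $\omega$, every $d\in D$ is invertible in the completion
$\hat B_\omega$ defined by $L_\omega$.
\end{lemma}

\begin{proof}
Let $V$ be the space of polynomials of degree at most $l$, with some norm
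$|\cdot|$, and let $s=\dim V$. For $q>8(s+1)$ and an integer $C$ put
\[
\F=\{d\in D\cap V\mid|d|\le C,\ L(d^{-q})\le C\}.
\]
Let $\F_k$ be a maximal $2^{-k}$-separated subset of $\F$. It has
$O(2^{ks})$ elements. Let $D_1$ be the union of the $\F_k$ over all
$l,q,C,k$. The function
\[
\omega\mapsto\sum_k2^{-k(s+1)}\sum_{b\in\F_k}L_\omega(b^{-q})
\]
is integrable. So for almost all $\omega$ it is finite for all $l,q,C$. Fix
such an $\omega$ and use the seminorms of $L_\omega$. Then
$\|1/b\|_q=O(2^{k/8})$ for $b\in\F_k$.

Given $d\in\F$, choose $b_k\in\F_k$ with $|d-b_k|\le2^{-k}$. By (N1), both
$\|d/b_k-1\|_{q/4}$ and $\|1/b_k-1/b_{k+1}\|_{q/4}$ are $O(2^{-k/2})$. Hence
$C'=\sup_k\|1/b_k\|_{q/4}$ is finite, and
\[
\|f\|_{q/8}=\lim_k\|fd/b_k\|_{q/8}\le C'\|fd\|_{q/4}
\qquad(f\in B\otimes\CC).
\]
For every large $q$, a given $d\in D$ lies in one of the sets $\F$. So (N3)
applies.
\end{proof}

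\begin{proof}[Proof of Theorem \ref{red}]
We disintegrate as in the proofs of the fibre theorem \cite{s03,net}. Let
$L$ be a state. For each thick curve in $\Gamma$ with $m\ge1$, choose a
countable set of good points which has an accumulation point in the
parameter interval. List the corresponding elements $A_\tau$ as
$h_1,h_2,\ldots$. (If there is no such curve, every state is reduced and
Lemma \ref{hav} suffices.) By Lemma \ref{inv}, the elements
$u_j=(1+ih_j)(1-ih_j)^{-1}$ exist in $\hat E$, and $u_j\bar u_j=1$.

Let $\Omega$ be the product of countably many unit circles. For
$f\in T_S^E$ we have $L(fg\bar g)\ge0$ for all $g\in\hat E$. By Bochner's
theorem there is a unique positive measure $\nu_f$ on $\Omega$ such that
\[
L\big(f\,\varphi(u_1,u_2,\ldots)\big)=\int\varphi\,d\nu_f
\]
for all trigonometric polynomials $\varphi$. Extend $f\mapsto\nu_f$ linearly
to $E=T_S^E-T_S^E$ and put $\nu=\nu_1$. By Cauchy--Schwarz,
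$|\int\varphi\,d\nu_f|\le\|f\|_2\|\varphi\|_{L^2(\nu)}$. So $\nu_f$ has a
density with respect to $\nu$.

Take $B$ as in Lemma \ref{ext}, with $D_2$ countable and all $h_j\in B$.
Choosing densities on a basis of $B$, we get linear functionals $L_\omega$
with $d\nu_f=L_\omega(f)\,d\nu(\omega)$ for $f\in B$. In particular
$L|_B=\int L_\omega\,d\nu$. Positivity on $T_S^B$ need only be tested on
countably many elements, so almost every $L_\omega$ is a state of $B$. By
Lemma \ref{ext}, for almost all $\omega$ the map $B\to\hat B_\omega$ extends
to a homomorphism $E\to\hat B_\omega$. This extends $L_\omega$ to $E$, and
the extension is a state by continuity.

From $ih_j(u_j+1)=u_j-1$ we get, for almost all $\omega$,
\[
i(\omega_j+1)L_\omega(h_jf)=(\omega_j-1)L_\omega(f)\qquad(f\in B).
\]
Taking $f=1$ shows that $\omega_j\ne-1$. Hence
$L_\omega(h_jf)=L_\omega(h_j)L_\omega(f)$, and $h_j$ is a scalar modulo
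$\N_{L_\omega}$. So $d_t\wedge d_t'$, computed modulo $\N_{L_\omega}$,
vanishes at the chosen good points. By analyticity it vanishes for all $t$.
Also $d_t\notin\N_{L_\omega}$ for $t\in P_\gamma$, since such $d_t$ are
units. Thus the image of the curve in $E/\N_{L_\omega}$ lies in a fixed
one-dimensional subspace near such a $t$, and hence everywhere. This shows
that almost every $L_\omega$ is reduced. Assertion (1) follows by
integration and Lemma \ref{hav}.

For (2), let $\mu$ represent $L$. The map
$E\otimes\CC\to\bigcap_qL^q(\mu)$ preserves all the seminorms, so it extends
to a homomorphism on $\hat E$. Thus $u=(u_j)_j$ becomes a measurable map from
$K_S$ to $\Omega$, and it carries $f\mu$ to $\nu_f$. Let
$\mu=\int\mu_\omega\,d\nu$ be the disintegration of $\mu$ along $u$. For
almost all $\omega$, the measure $\mu_\omega$ represents $L_\omega$ on $B$. As
before we get a homomorphism $\hat B_\omega\to\bigcap_qL^q(\mu_\omega)$. It
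must send the inverse of $d\in D$ to the function $1/d$. So
$\mu_\omega(\z(d))=0$, and $\mu_\omega$ represents $L_\omega$ on $E$. The
measure $\nu$ and the states $L_\omega$ do not depend on $\mu$. Under the
assumption of (2) they determine almost every $\mu_\omega$, and hence $\mu$.
\end{proof}

\section{Rational moment problems}\label{moment}

We first show that a reduced state belongs to a single leaf.

\begin{lemma}\label{leaf}
Let $L$ be a reduced state, let $I=\N_L\cap\RX$, and let $F$ be the set of
zeros of $I$ in $K_S$. Then $F\cap\y$ is a nonempty subset of one leaf, and
$F\setminus\z(d^*)\subseteq\overline{F\cap\y}$ for some $d^*\in D$.
\end{lemma}

\begin{proof}
For a thick curve $\gamma\in\Gamma$ and $\tau\in P_\gamma$, each $d_t$ is a
scalar multiple of $d_\tau$ modulo $I$. The scalar is nonzero if
$t\in P_\gamma$. So all points of $F\cap\y$ are equivalent.

By \cite[Proposition 2.9.10]{bcr}, $F$ is a finite union of analytic
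manifolds, each analytically diffeomorphic to an open cube or a point.
Choose $d^*\in D$ which vanishes on every one of these manifolds that lies
in some $\z(d)$, $d\in D$. Let $W$ be one of the others. It suffices to show
that $W\cap\y$ is dense in $W$. This is clear if $W$ is a point. Otherwise
identify $W$ with a cube. We show that for each $\gamma\in\Gamma$ the set
$W_\gamma=W\cap\bigcup_{t\in P_\gamma}\z(d_t)$ has measure zero.

If $\gamma$ is thick, then $W_\gamma=W\cap\z(d_\tau)$, which is a null set.
If not, then $P_\gamma$ is a null set. Let $t\in P_\gamma$, $x\in W$ and
$d_t(x)=0$. The function $d_t|_W$ vanishes to finite order at $x$. So there
are a derivative $g=\partial_x^\alpha d$ and a coordinate $x_k$ such that
$g=0$ and $\partial_{x_k}g\ne0$ at $(x,t)$. For fixed $\alpha$ and $k$, these
two conditions define a countable union of smooth graphs $x_k=\chi(x',t)$,
where $x'$ denotes the other coordinates. Hence $W_\gamma$ is covered by
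countably many images of the null set $\{(x',t)\mid t\in P_\gamma\}$ under
smooth maps $(x',t)\mapsto(x',\chi(x',t))$. So $W_\gamma$ is a null set.

Finally, if $F\cap\y$ were empty, then $d^*$ would vanish on $F$. The
Positivstellensatz would give $-(d^*)^{2k}\in T_S^E+\N_L$ for some $k$, and
hence $L(-1)\ge0$.
\end{proof}

We need the following case of the fibre theorem \cite[Theorem 3]{s17}. Let
$T$ be a finitely generated preordering of a finitely generated
$\RR$-algebra $A$, and let $K$ be the set of characters of $A$ which are
nonnegative on $T$. Let $h_0,\ldots,h_n\in A$ be bounded on $K$, and suppose
that for every $a\in K$ the elements $h_j-h_j(a)$ generate the maximal ideal
of $a$. Then every functional on $A$ which is nonnegative on $T$ is given by
a measure on $K$.

\begin{thm}\label{main}
Let $\Gamma$ be a countable set of curves. Assume that for every leaf $Y$
there are $p,d\in D$ such that $p$ grows fast enough on $Y\setminus\z(d)$.
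Then
\[
\overline{T_S^E}=\{f\in E\mid f\ge0\text{ on }\x\}
\]
in the finest locally convex topology. Every state has exactly one
representing measure, and this measure is concentrated on a Borel subset of
$\x$.
\end{thm}

\begin{proof}
Let $L$ be a reduced state, and take $I$, $F$, $d^*$ from Lemma \ref{leaf}.
Choose $p,d$ for the leaf which contains $F\cap\y$, and put $b=pdd^*$. Every
point of $K=F\setminus\z(b)$ is a limit of points of
$(F\cap\y)\setminus\z(d)$. So $p$ grows fast enough on $K$, and
\[
h=(1/p,\ X_1/p,\ \ldots,\ X_n/p)
\]
is bounded on $K$. Let $T$ be the preordering of $A=\RX[1/b]$ generated by
$S$ and $I$. It is finitely generated, its set of characters is $K$, and
$L(T)\ge0$. By the fibre theorem, $L$ is nonnegative on $\pos(K_S)$.

A representing measure of $L$ is concentrated on $K$. Its image under $h$ has
compact support, so this image is determined by its moments, which are
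values of $L$. As $h$ is a homeomorphism of $K$ onto its image, $L$ has at
most one representing measure. Now apply Theorem \ref{red} and Lemma
\ref{hav}.
\end{proof}

For the following sets of denominators, the growth condition need only be
checked on the character space.

\begin{cor}\label{tame}
Let $D$ be generated by a countable union of sets, each of which is a subset
of a curve or a semialgebraic set of polynomials of bounded degree. If some
$p\in D$ grows fast enough on $\x$, in particular if $\x$ is bounded, then the
conclusions of Theorem \ref{main} hold.
\end{cor}

\begin{proof}
Write each semialgebraic set as a finite union of points and of analytic
images $\{d_\theta\}$ of open cubes centred at $0$. Let $\Gamma$ consist of
the given curves, of the points regarded as constant curves, and of the
restrictions of the maps $\theta\mapsto d_\theta$ to the lines through $0$
with rational direction. These restrictions are thick. So two points $a,b$
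of one leaf satisfy $d_\theta(a)/d_0(a)=d_\theta(b)/d_0(b)$ for a dense set of
$\theta$, hence for all $\theta$. Thus every leaf lies in $\x$ or in some
$\z(d_\theta)$. In both cases the assumption of Theorem \ref{main} is
satisfied.
\end{proof}

\section{Denominators of degree one}\label{degone}

To see that thickness is the right condition, we need functionals for thin
sets of poles. We adapt Carleson's construction \cite{car} of outer
functions which vanish rapidly on a given set. We use three standard facts
about the upper half-plane; see \cite[Chapters II and III]{gar}.
\begin{enumerate}
\item[(H1)] The Smirnov class is an algebra which contains the bounded
analytic functions and the rational functions without poles in the open
upper half-plane.
\item[(H2)] A function of this class with integrable boundary values lies
in $H^1$, and so has integral zero over $\RR$.
\item[(H3)] If $h$ is the Cauchy integral of an integrable function, then
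$|h|^{1/2}$ is locally integrable on $\RR$ (Kolmogorov).
\end{enumerate}

\begin{lemma}\label{outer}
Let $Q\subseteq\RR\setminus\{0\}$ be thin, and let $\mathcal R$ be the algebra
of real rational functions in one variable all of whose poles in $\CC$ lie
in $Q$. There is a real function $g$ such that $fg\in L^1(\RR)$ and
$\int fg\,dx=f''(0)$ for every $f\in\mathcal R$.
\end{lemma}

\begin{proof}
Cover $Q$ by compact Carleson sets $C_1\subseteq C_2\subseteq\cdots$ which do
not contain $0$, and put
\[
\varphi(t)=\sum_{k\ge1}k\Big(\log^+\frac{\epsilon_k}{\dist(t,C_k)}
+\log^+(\epsilon_k|t|)\Big).
\]
By dominated convergence we can choose the $\epsilon_k>0$ so small that
$\int\varphi(t)(t^{-2}+t^{-6})\,dt<\infty$. Then $fe^{-\varphi}$ is bounded
for every $f\in\mathcal R$. For $\im z>0$ put
\[
H(z)=\frac1{\pi i}\int\Big(\frac1{t-z}-\frac1t\Big)\varphi(t)\,dt
=-i\beta(z)+z^6h(z).
\]
Here $\beta$ is a real polynomial and
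$h(z)=\frac1{\pi i}\int\frac{\varphi(t)\,dt}{t^6(t-z)}$. The function $e^{-H}$
is bounded by $1$, and its boundary values have modulus $e^{-\varphi}$.
Almost everywhere on $\RR$ the real part of $x^6h$ is nonnegative, so
\[
|e^{-H}-e^{i\beta}|\le\min\{2,|x^6h|\}\le2|x|^3|h|^{1/2}.
\]

Let $\Psi$ be the product of $e^{-H}$ and the second Taylor polynomial of
$e^{-i\beta}$ at $0$. Put $\kappa=(\Psi-1)/z^3$. By (H3), $\kappa$ is
integrable near $0$. Hence the functions
\[
\kappa,\qquad z\kappa,\qquad z^2\kappa+\frac1{z+i},\qquad
f\Psi\quad(f\in\mathcal R)
\]
are integrable on $\RR$. By (H1) and (H2) their integrals vanish. Taking
imaginary parts, we find for $g=\frac2\pi\im\kappa$ that
\[
\int g\,dx=\int xg\,dx=0,\qquad\int x^2g\,dx=2,\qquad\int x^3fg\,dx=0 .
\]
Every element of $\mathcal R$ is the sum of its second Taylor polynomial at
$0$ and an element of $x^3\mathcal R$. This proves the lemma.
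\end{proof}

In particular, the positive and negative parts of $x^3g\,dx$ are two
different measures which define the same functional on $\mathcal R$.

\begin{thm}\label{linear}
Let $S=\emptyset$, and let $D$ be generated by elements of countably many
curves of polynomials of degree at most one.
\begin{enumerate}
\item Every state has a representing measure if and only if no point of
$\x$ lies on two thin lines.
\item Every state has exactly one representing measure if and only if there
is no thin line. In this case the conclusions of Theorem \ref{main} hold for
every finite set $S$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Gamma$ be the given set of curves, so that $\y=\x$. For $a\in\x$ let
$V_a$ be the set of all $v\in\RR^n$ such that $t\mapsto d_t(a+v)$ is a
constant multiple of $t\mapsto d_t(a)$ for every thick curve in $\Gamma$.
This is a linear subspace, and the leaf of $a$ is $\x\cap(a+V_a)$.

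We claim that a line $a+\RR v$ is thin if and only if $v\in V_a$. Let
$\gamma\in\Gamma$ and $t\in P_\gamma$. The point $a+sv$ lies in $\z(d_t)$
exactly when
\[
s=\rho(t):=\frac{d_t(a)}{d_t(a)-d_t(a+v)},
\]
and there is no such $s$ if the denominator vanishes. If $d_t(a+v)$ is a
constant multiple of $d_t(a)$, then $\gamma$ contributes at most one point.
Otherwise $\rho$ is a local diffeomorphism outside a countable set.
Bi-Lipschitz maps between intervals preserve Carleson sets, so
$\rho(P_\gamma)$ is thin if and only if $P_\gamma$ is thin. This proves the
claim.

Suppose that $\dim V_a\le1$ for all $a\in\x$, and let $L$ be a reduced state.
By Lemma \ref{leaf}, the ideal $I=\N_L\cap\RX$ has a zero $a\in\x$. For each
thick curve $\gamma\in\Gamma$ and $\tau\in P_\gamma$, it contains the
polynomials $d_\tau(a)d_t-d_t(a)d_\tau$. These have degree at most one and
define $a+V_a$, so $I$ contains the ideal of $a+V_a$. Modulo the ideal of a
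line or a point, every nonnegative polynomial is a sum of squares. So $L$ is
nonnegative on $\pos(\RR^n)$. By Theorem \ref{red}, every state has a
representing measure.

Conversely, let $v_1,v_2\in V_a$ be linearly independent. Let $W$ be the union
of the three thin lines through $a$ with directions $v_1$, $v_2$ and
$v_1+v_2$. On each of them, every element of $D$ is a nonzero polynomial with
only real zeros. By Lemma \ref{outer}, the functional
\[
\Delta(f)=\partial_{v_1-v_2}^2f(a)=
\big(2\partial_{v_1}^2+2\partial_{v_2}^2-\partial_{v_1+v_2}^2\big)f(a)
\]
on $E$ is given by a signed measure $\sigma$ on $W$. For $\epsilon>0$ put
\[
L(f)=\Delta(f)+\epsilon\,|\sigma|(W)\int f\,d|\sigma|+\epsilon^{-1}f(a).
\]
Then
$L(f^2)\ge2f(a)\Delta(f)+\epsilon\Delta(f)^2+\epsilon^{-1}f(a)^2\ge0$. Since
$L$ annihilates the ideal of $W$, a representing measure would be supported
in $W$. Take a polynomial $f$ with $f(a+s_1v_1+s_2v_2)=s_1s_2$. It is
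nonnegative on $W$, but $L(f)=-2+O(\epsilon)$. So $L$ has no representing
measure when $\epsilon$ is small. This proves (1).

If there is no thin line, then all leaves are points. So Theorem \ref{main}
applies with $p=d=1$, for every $S$. If there is a thin line, then it
contains a point of $\x$, which we take as its origin. The observation after
Lemma \ref{outer} gives two measures on this line which represent the same
functional. This proves (2).
\end{proof}

\begin{cor}\label{ex}
Let $S=\emptyset$.
\begin{enumerate}
\item Let $P_1,\ldots,P_n$ be proper subsets of $\RR$, and let $D$ be
generated by all $X_j-t$ with $t\in P_j$. Every state has a representing
measure if and only if at most one $P_j$ is thin. Every state has exactly
one if and only if no $P_j$ is thin.
\item Let $n\ge2$ and $P\subseteq\RR$, and let $D$ be generated by all
$t^n+X_1t^{n-1}+\dots+X_n$ with $t\in P$. Every state has a representing
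measure if and only if $P$ is thick, and the measure is then unique.
\end{enumerate}
\end{cor}

\begin{proof}
In (1), $\x$ is nonempty and $V_a$ is spanned by the coordinate directions
for which $P_j$ is thin. In (2), $V_a=\{0\}$ if $P$ is thick. If $P$ is thin,
then $\x$ is nonempty and $V_a=\RR^n$.
\end{proof}

\begin{remark}
In Corollary \ref{ex}(2) let $P$ be the set of Liouville numbers. Then $\x$ is
dense in $\RR^n$, so only the constants in $E$ are bounded on $\x$, and the
fibre theorem gives no information. Real linear denominators cancel from
sums of squares; compare \cite[Section 4]{ss}. So $\RX\cap\sum E^2$ is the
closed cone $\sum\RX^2$. By \cite[Lemma 10]{cmn}, a preordering of $E$ whose
intersection with $\RX$ is closed is itself closed in the topology of
finitely open sets. Thus the Motzkin polynomial is not in the closure of
$\sum E^2$ for that topology, although it is in the closure for the finest
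locally convex topology. The two topologies agree in countable dimension.
Hence the moment problem is unsolvable for every countable multiplicative
subset of $D$, and solvable for $D$.
\end{remark}

\subsection*{Example}
Theorem \ref{linear} is false for arbitrary sets of denominators of degree
one. Let $C\subseteq[0,1]$ be the Cantor set obtained by removing middle
fifths. The set $Q=\QQ+\QQ C$ is thin. Let $D$ be generated by
\[
X_2-(s+t)X_1+st,\qquad s,t\in Q .
\]
On the parabola $(x,x^2)$ these polynomials become $(x-s)(x-t)$. So Lemma
\ref{outer}, applied at a point outside $Q$, gives a state with two
representing measures.

However, there is no thin line. In a suitable affine coordinate, a line meets
the above zero sets at the points $\Phi(s,t)=(st+\beta)/(s+t-\alpha)$ or
$\Phi(s,t)=\alpha(s+t)-st$, for some constants $\alpha,\beta$. Both partial
derivatives of $\Phi$ are nonzero at some rational point. After rational
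affine substitutions in $s$ and in $t$, and after scaling $\Phi$, we may
assume that both lie in $[1,1.1]$ on the unit square. Consider a square of
side $l$ in the construction of $C\times C$, with image $[c,c']$. The images
of three of its four subsquares contain $[c,c+0.8l]$, $[c+0.66l,c+1.4l]$ and
$[c+1.32l,c']$. By compactness, $\Phi(C\times C)$ is an interval of positive
length.

Now use these denominators in both $(X_1,X_2)$ and $(X_3,X_4)$. There is
still no thin line in $\RR^4$. But Corollary \ref{ex}(1), applied on the
product of the two parabolas, gives a state without a representing measure.

\section{Finitely generated $\RR$-algebras}

Theorem \ref{main} also holds for localizations of a finitely generated
algebra $A=\RX/I$, with curves taken in $A$ and growth measured by the given
generators. To see this, proceed as in \cite[Section 6]{cmn}. Replace $D$ by
its preimage in $\RX$, lift $S$, and adjoin generators of $I$ and their
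negatives to $S$. Lift the curves by a linear section of $\RX\to A$. This
changes neither the sets $P_\gamma$ and the leaves, nor the states and their
representing measures. The description of the closure then follows from the
separation theorem, as in Lemma \ref{hav}.

We have not been able to decide whether Corollary \ref{tame} holds for every
multiplicative set $D$. For $n\ge2$ and arbitrary $D$, we do not even know
whether $\P=\RR^n$ rules out nonzero positive functionals on $E$.

\end{document}
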